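\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Twins in Binary Words:\\ A Square-Root Error Term and a Linear Time Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twins in a word are two disjoint subsequences that spell the same word.
Axenovich, Person and Puzynina \cite{APP} used a regularity lemma to prove
that every binary word of length $n$ has twins covering all but $o(n)$ of its
letters. Bukh and Zhou \cite{BZ} singled out the size of this error term as an
open problem. It was known to be $\Omega(\log n)$, while the upper bounds
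improved on $n$ only by a power of $\log n$.

We prove that the error term is at most $6\sqrt n+11$, and we find such twins
deterministically in linear time. The proof uses no regularity lemma. It cuts
the word into blocks of non-uniform lengths, chosen so that every constraint
between neighboring blocks holds exactly, up to rounding.

We also settle a refined form of the problem. If the word spelled by the twins
may have at most $R\le\sqrt n/4$ runs, then the worst-case error term is
$\Theta(n/R)$. Without a restriction on runs we do not determine the exact
order, which now lies between $\log n$ and $\sqrt n$.
\end{abstract}

\section{Introduction}

The subject of this paper is a basic form of repetition in words, called
\emph{twins}. Informally, a word has long twins if most of its letters can be
dealt out to two readers, in their original order, so that both readers receive
the same text. The letters that neither reader receives form the \emph{deficit}.
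We write $\delta(n)$ for the smallest deficit that can be guaranteed in every
binary word of length $n$. Twins arise both in pattern avoidance and in coding
theory, and we review the two settings in turn.

\subsection{Motivation and Previous Work in Pattern Avoidance}

A word that splits into twins with no letter left over is a \emph{shuffle
square}. Thus $\delta(n)$ is the largest number of deletions needed to turn a
binary word of length $n$ into a shuffle square. It is easy to see that
$\delta(n)\le n/3+2$, because any three consecutive letters include two equal
ones. Axenovich, Person and Puzynina \cite{APP} discovered that the deficit is
in fact sublinear:
\begin{equation}\label{eq:APP}
\Omega(\log n)\ \le\ \delta(n)\ \le\
O\!\left(n\left(\frac{\log\log n}{\log n}\right)^{1/4}\right).
\end{equation}
Their upper bound rests on a regularity lemma for words, which they developed
for this purpose. They proved a bound of the same form for $r$ disjoint equal
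subsequences, for every fixed $r\ge2$.

Bukh and Zhou \cite{BZ} showed that the phenomenon is special to very small
alphabets: over four letters the deficit can be linear. They also proved that
every word of length $n$ over $k$ letters has twins of length
$\Omega(nk^{-2/3})$, for $n$ large in terms of $k$. They describe the behavior
of the $o(n)$ term in the binary case as a very interesting problem, and leave
it open.

Later work has considered typical words \cite{HHNT,HP}, structured families of
words \cite{GPR}, and computational complexity. In particular, it is NP-hard to
decide whether a binary word has deficit zero \cite{BV}. To our knowledge, no
worst-case bound of the form $\delta(n)=O(n^{1-c})$ with $c>0$ was known.

\subsection{Motivation and Previous Work in Coding Theory}

Haeupler and Shahrasbi \cite{HS} introduced $\eps$-synchronization strings in
order to correct insertions and deletions. In such a string, adjacent intervals
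are far apart in edit distance. Cheng, Haeupler, Li, Shahrasbi and Wu
\cite{CHLSW} observed that long twins are an obstruction to this property, and
deduced from \cite{BZ} that the alphabet must have size $\Omega(\eps^{-3/2})$.
They also showed that binary synchronization strings exist once the required
edit distance is rounded down. Ternary synchronization strings were recently
constructed by Xu, Fu, Qiao and Tao \cite{XFQT}. The quantity $\delta(n)$ is not
studied in \cite{CHLSW}.

Our construction has a loose parallel in \cite{CHLSW}, in the idea behind its $O(\eps^{-2})$ upper bound
on the alphabet size. When the string is sampled uniformly, short intervals are
the bottleneck of the analysis. The authors therefore pass to a non-uniform
sample space in which all short intervals are good by design, and only the long
ones are left to be estimated.

The proof of \eqref{eq:APP} has a similar bottleneck. It cuts regular parts of
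the word into blocks of equal length, and pays for every difference between the
letter counts of neighboring blocks. Regularity makes these differences small
only by a power of $\log n$. We use non-uniform blocks for which all these local
constraints hold by design. As with the weak synchronization strings of
\cite{CHLSW}, we allow each constraint to be rounded. Apart from the two ends of
the word, the only thing left to estimate is the number of blocks. The local
lemma, which is the tool in \cite{CHLSW}, plays no role here.

\subsection{Our Results}

\subsubsection{A New Bound on the Error Term}

Our main theorem replaces the polylogarithmic saving in \eqref{eq:APP} by a
factor of $\sqrt n$.

\begin{theorem}\label{thm:main}
Every binary word of length $n$ has twins with deficit at most $6\sqrt n+11$.
Moreover, such twins can be found by a deterministic algorithm in $O(n)$ time.
\end{theorem}

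In particular, although the length of the longest twins in a binary word is
NP-hard to compute, it can be approximated within an additive $3\sqrt n+6$ in
linear time.

\subsubsection{The Optimal Trade-off Between Deficit and Number of Runs}

Both our twins and those of \cite{APP} spell a word made of long runs. Let
$\delta_R(n)$ be the smallest deficit that can be guaranteed when this word may
have at most $R$ runs. We determine its order.

\begin{theorem}\label{thm:tradeoff}
For all integers $n$ and $R$ with $1\le R\le\sqrt n/4$,
\[
\frac{n}{8R}\ \le\ \delta_R(n)\ \le\ \frac{25n}{R}.
\]
\end{theorem}

The lower bound also shows that $\sqrt n$ is the limit of any construction that
loses a letter per run; see Corollary~\ref{cor:barrier}.

\subsubsection{More Copies and Infinite Words}

In Section~\ref{sec:ext} we show that, for every even $r$, a binary word of
length $n$ contains $r$ disjoint equal subsequences covering all but
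$O(\sqrt{rn}+r)$ letters. We also show that every infinite binary word has a
single pair of twins whose deficit on each prefix of length $n$ is
$O(n^{2/3})$.

\subsubsection{Origin of the Tools}

The scheme in which the two twins take opposite letters from each block, with
one twin a block behind the other, is due to \cite{APP}. The conditions that
characterize an optimal one-dimensional quantizer are classical and go back to
Lloyd \cite{Lloyd} and Max \cite{Max}. For absolute error they say that each
center is a median of its cell and each cell boundary is a midpoint between
centers. Our observation is that these two conditions are exactly the two
families of equations that the scheme of \cite{APP} needs. Solving such
equations by minimization is also the standard variational method for twist
maps. The algorithm uses a theorem of Wilber \cite{Wilber}; dynamic programming
of this kind was applied to quantization by Wu \cite{Wu}.

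\section{Some Notations and Definitions}

All words are over the alphabet $\{0,1\}$. A set of positions of a word $w$
\emph{spells} the word obtained by reading these positions from left to right.
A \emph{run} of a word is a maximal interval of equal letters. We write
$x_+=\max\{x,0\}$. Running times refer to a RAM with $O(\log n)$-bit words.

\begin{definition}[Twins and deficit]
Two disjoint sets $A,B$ of positions of $w$ are \emph{twins} if they spell the
same word $z$. Their \emph{deficit} is $|w|-2|z|$, and their \emph{number of
runs} is the number of runs of $z$.
\end{definition}

\begin{definition}[Error terms]
$\delta(n)$ is the least $d$ such that every word of length $n$ has twins with
deficit at most $d$. Similarly, $\delta_R(n)$ is the least $d$ such that every
word of length $n$ has twins with deficit at most $d$ and at most $R$ runs.
\end{definition}

It is convenient to locate the ones of a word relative to its zeros.

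\begin{definition}[Number and height]
Let $w$ have $a$ zeros and $b$ ones. The \emph{number} of a zero is its rank
among the zeros, from $1$ to $a$. The \emph{height} of a one is the number of
zeros that precede it, from $0$ to $a$. We write $h_1\le\dots\le h_b$ for the
heights of the ones, from left to right.
\end{definition}

We will use the following fact repeatedly:
\begin{equation}\label{eq:order}
\text{a one of height $h$ precedes the zero with number $t$}
\quad\Longleftrightarrow\quad h<t.
\end{equation}

\section{Twins with Deficit $O(\sqrt n)$}\label{sec:main}

In this section we prove the following theorem, which has a free parameter $q$.
It gives the existence part of Theorem~\ref{thm:main} and the upper bound in
Theorem~\ref{thm:tradeoff}.

\begin{theorem}\label{thm:param}
For every word $w$ of length $n$ and every integer $q\ge1$, there are twins in
$w$ with deficit at most $\frac{3n}{2q}+6q+5$ and with at most
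$\frac{3n}{2q}+5$ runs.
\end{theorem}

By exchanging the two letters we may assume that $b\le a$. If $b=0$, we split
the zeros evenly and lose at most one letter. So assume that $1\le b\le a$.

\subsection{From Balanced Center Sets to Twins}

\begin{definition}[Centers, clusters and gaps]
A \emph{center set} is a non-empty set
$C=\{c_1<\dots<c_m\}\subseteq\{0,1,\dots,a\}$. Put $\mu_0=-\infty$,
$\mu_m=+\infty$, and $\mu_i=(c_i+c_{i+1})/2$ for $1\le i<m$.
\begin{itemize}
\item For $1\le i\le m$, the \emph{cluster} $K_i$ consists of the ones whose
height lies in $(\mu_{i-1},\mu_i]$.
\item For $1\le i<m$, the \emph{gap} $G_i$ consists of the zeros whose number
lies in $(c_i,c_{i+1}]$.
\end{itemize}
\end{definition}

The clusters partition the ones into consecutive groups, and $c_i$ is a nearest
center to the height of every one in $K_i$.

\begin{definition}[$q$-balanced center set]
A center set is \emph{$q$-balanced} if the following two conditions hold.
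\begin{enumerate}
\item[(B1)] For each $i$, at most half of the ones in $K_i$ have height larger
than $c_i$, and at most half have height smaller than $c_i$.
\item[(B2)] At most $q$ ones have height at most $c_1-q$, and at most $q$ ones
have height at least $c_m+q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:twins}
If $w$ has a $q$-balanced center set of size $m$, then $w$ has twins with
deficit at most $2m+6q+1$ and with at most $2m+1$ runs.
\end{lemma}

\begin{proof}
We first match the clusters and gaps, and then deal with the zeros at the two
ends.

\medskip\noindent\textbf{Step 1: the clusters and gaps.}
Let $L_i$ be the first $\lfloor|K_i|/2\rfloor$ ones of $K_i$, and let $R_i$ be
the last $\lfloor|K_i|/2\rfloor$. Let $U_i$ be the first
$\lfloor|G_i|/2\rfloor$ zeros of $G_i$, and let $V_i$ be the last
$\lfloor|G_i|/2\rfloor$. All these sets are pairwise disjoint. The two twins
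will read them as follows, where a column indicates a block of $w$:
\[
\begin{array}{c|c|c|c|c|c|c|c}
A & L_1 & U_1 & L_2 & U_2 & \cdots & L_m & \\ \hline
B &     & R_1 & V_1 & R_2 & \cdots & V_{m-1} & R_m
\end{array}
\]
We must check that each row appears in $w$ in the displayed order. By (B1) and
the definition of $\mu_i$,
\[
\begin{aligned}
&\text{heights in $L_i$ lie in }(\mu_{i-1},c_i],
&\qquad&\text{numbers in $U_i$ lie in }(c_i,\mu_i],\\
&\text{heights in $R_i$ lie in }[c_i,\mu_i],
&&\text{numbers in $V_i$ lie in }(\mu_i,c_{i+1}].
\end{aligned}
\]
Fix $1\le j<m$ and apply \eqref{eq:order}.
\begin{itemize}
\item If $i\le j$, then heights in $L_i$ are at most $c_j$, so $L_i$ precedes
$U_j$. Heights in $R_i$ are at most $\mu_j$, so $R_i$ precedes $V_j$.
\item If $i>j$, then heights in $L_i$ exceed $\mu_j$, so $L_i$ follows $U_j$.
Heights in $R_i$ are at least $c_{j+1}$, so $R_i$ follows $V_j$.
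\end{itemize}
The clusters are in order among themselves, and so are the gaps. Hence the sets
$A=\bigcup_iL_i\cup\bigcup_iU_i$ and $B=\bigcup_iR_i\cup\bigcup_iV_i$ both spell
\[
1^{\lfloor|K_1|/2\rfloor}\,0^{\lfloor|G_1|/2\rfloor}\,
1^{\lfloor|K_2|/2\rfloor}\cdots
0^{\lfloor|G_{m-1}|/2\rfloor}\,1^{\lfloor|K_m|/2\rfloor}.
\]

\medskip\noindent\textbf{Step 2: the two ends.}
Call a one \emph{outlying} if its height is at most $c_1-q$ or at least
$c_m+q$. By (B2) there are at most $2q$ outlying ones. For each $i$, remove the
outlying ones from $L_i$ and $R_i$, and then shrink the larger of the two sets
to the size of the smaller. This removes at most $4q$ letters in total, and $A$
and $B$ remain twins.

Let $G_0$ consist of the zeros with number at most $c_1-q$, and let $G_m$
consist of the zeros with number larger than $c_m+q$. Either set may be empty.
Every one that remains in $A\cup B$ has height strictly between $c_1-q$ and
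$c_m+q$, and every zero in $A\cup B$ has its number in $(c_1,c_m]$. By
\eqref{eq:order}, $G_0$ precedes all of $A\cup B$ and $G_m$ follows all of it.
Give $\lfloor|G_0|/2\rfloor$ zeros of $G_0$ and $\lfloor|G_m|/2\rfloor$ zeros of
$G_m$ to each twin. The resulting sets are again twins, and they have at most
$2m+1$ runs.

\medskip\noindent\textbf{Step 3: the deficit.}
The unused letters are:
\begin{itemize}
\item at most one letter from each of $K_1,\dots,K_m$ and $G_0,\dots,G_m$, lost
to rounding;
\item at most $4q$ ones removed in Step 2;
\item at most $2q$ zeros with numbers in $(c_1-q,c_1]\cup(c_m,c_m+q]$.
\end{itemize}
Their total is at most $2m+1+6q$.
\end{proof}

\subsection{Existence of Small Balanced Center Sets}

Moving a center changes the neighboring clusters, so the conditions (B1) are
coupled along the whole word. We satisfy them all at once by minimizing
\begin{equation}\label{eq:Phi}
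\Phi(C)=q^2|C|+\sum_{j=1}^{b}\dist(h_j,C),
\qquad\text{where }\dist(h,C)=\min_{c\in C}|h-c|.
\end{equation}

\begin{lemma}\label{lem:exist}
Every center set $C$ that minimizes $\Phi$ is $q$-balanced and satisfies
$|C|\le\frac{3n}{4q}+2$.
\end{lemma}

\begin{proof}
Write $C=\{c_1<\dots<c_m\}$.

\medskip\noindent\textbf{Condition (B1).}
Suppose that more than half of the ones in $K_i$ have height larger than $c_i$.
Then $c_i<a$, so $C'=(C\setminus\{c_i\})\cup\{c_i+1\}$ is a center set with
$|C'|\le|C|$. Measure the ones of $K_i$ against $c_i+1$ instead of $c_i$. Those
with height larger than $c_i$ come closer by $1$, and the others move away by
$1$. Their total distance therefore decreases. Every one outside $K_i$ still has
its old center available in $C'$. Thus $\Phi(C')<\Phi(C)$, a contradiction. The
case of heights smaller than $c_i$ is the same, with $c_i-1$ in place of
$c_i+1$.

\medskip\noindent\textbf{Condition (B2).}
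Suppose that more than $q$ ones have height at most $c_1-q$. Then $c_1-q\ge0$.
Adding the center $c_1-q$ increases the first term of $\Phi$ by $q^2$. It
decreases the distance of each of these ones by $q$, and increases no distance.
So $\Phi$ decreases, a contradiction. At the other end, add the center $c_m+q$.

\medskip\noindent\textbf{The size.}
Let $C_0$ consist of $a$ and all multiples of $2q$ in $[0,a]$. Then
$|C_0|\le\frac a{2q}+2$, and every height is within distance $q$ of $C_0$.
Hence
\[
q^2m\ \le\ \Phi(C)\ \le\ \Phi(C_0)\ \le\ q\left(\frac a2+b\right)+2q^2 .
\]
Since $b\le n/2$, we have $a/2+b=(n+b)/2\le3n/4$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Apply Lemma~\ref{lem:twins} to a minimizer of $\Phi$. By Lemma~\ref{lem:exist},
$2m+1\le\frac{3n}{2q}+5$.
\end{proof}

\begin{corollary}\label{cor:sqrt}
$\delta(n)\le6\sqrt n+11$ for every $n\ge1$.
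\end{corollary}

\begin{proof}
Take $q=\lceil\sqrt n/2\rceil$. Then $\frac{3n}{2q}\le3\sqrt n$ and
$6q\le3\sqrt n+6$.
\end{proof}

\begin{corollary}\label{cor:upper}
$\delta_R(n)\le25n/R$ whenever $1\le R\le\sqrt n$.
\end{corollary}

\begin{proof}
For $R<10$ the empty twins suffice. For $R\ge10$ take
$q=\left\lceil\frac{3n}{2(R-5)}\right\rceil$. The twins of
Theorem~\ref{thm:param} then have at most $R$ runs, and their deficit is at most
\[
R+6q\ \le\ R+\frac{9n}{R-5}+6\ \le\ \frac nR+\frac{18n}{R}+\frac{6n}{R}.
\qedhere
\]
\end{proof}

\section{A Deterministic Linear Time Construction}\label{sec:alg}

The only step of Section~\ref{sec:main} that is not immediately efficient is the
minimization of $\Phi$. We express it as a shortest path problem of the
following kind.

\begin{theorem}[Wilber \cite{Wilber}]\label{thm:wilber}
Let $X$ be a set of $N$ linearly ordered nodes. Suppose that weights $W(x,y)$,
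for $x<y$ in $X$, can be evaluated in constant time and satisfy
\begin{equation}\label{eq:QI}
W(x,y)+W(x',y')\le W(x,y')+W(x',y)\qquad\text{whenever }x<x'<y<y'.
\end{equation}
Then an increasing path of minimum total weight from the first node to the last
can be found in $O(N)$ time.
\end{theorem}

\begin{algorithm}[H]
\caption{Linear time construction of twins}\label{alg:twins}
\begin{algorithmic}
\STATE \textbf{Input:} A word $w$ of length $n$ with $1\le b\le a$, and an
integer $1\le q\le n$.
\STATE \textbf{Operations:}
\begin{itemize}
\item Let $M=a+q^2+1$ and $X=\{-M,0,1,\dots,a,a+M\}$. For $x<y$ in $X$ define
\[
W(x,y)=q^2+\sum_{j=1}^b\min\{(h_j-x)_+,\,(y-h_j)_+\}.
\]
\item Find an increasing path of minimum weight from $-M$ to $a+M$, and let $C$
be its set of inner nodes.
\item Build $A$ and $B$ from $C$ as in the proof of Lemma~\ref{lem:twins}.
\end{itemize}
\STATE \textbf{Output:} $A$ and $B$.
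\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:alg}
The set $C$ computed by Algorithm~\ref{alg:twins} minimizes $\Phi$, and the
algorithm runs in $O(n)$ time.
\end{lemma}

\begin{proof}
Consider a path with a non-empty set $C$ of inner nodes. A height $h_j$
contributes to a step $(x,y)$ only if $x<h_j<y$, and then it contributes its
distance to the nearer of $x$ and $y$. Since $M>a$, the nodes $-M$ and $a+M$ are
farther from $h_j$ than any center is. So the total contribution of $h_j$ is
$\dist(h_j,C)$. The path has $|C|+1$ steps, and its weight is therefore
$\Phi(C)+q^2$.

The path with no inner node has weight at least $q^2+bM$. This exceeds
$2q^2+ab$, which bounds the weight of any path with one inner node. Hence the
computed set $C$ is non-empty and minimizes $\Phi$.

Next we verify \eqref{eq:QI}, one height $h$ at a time. For $x<x'<y<y'$ put
\[
u=(h-x)_+,\qquad u'=(h-x')_+,\qquad v=(y-h)_+,\qquad v'=(y'-h)_+,
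\]
so that $u'\le u$ and $v\le v'$. We need
\[
\min\{u,v\}-\min\{u',v\}\ \le\ \min\{u,v'\}-\min\{u',v'\}.
\]
The left side is the length of $[u',u]\cap[0,v]$ and the right side is the
length of $[u',u]\cap[0,v']$, so the inequality holds.

Finally, precompute for each $t\in\{0,\dots,a\}$ the count and the sum of the
heights that are at most $t$. The sum defining $W(x,y)$ splits at $(x+y)/2$ into
a sum of terms $h_j-x$ and a sum of terms $y-h_j$, each over an interval of
heights. So it can be evaluated in constant time, and all numbers involved have
$O(\log n)$ bits. Theorem~\ref{thm:wilber} now finds $C$ in $O(n)$ time. The
sets in Lemma~\ref{lem:twins} are formed in a constant number of passes over
$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exchange the letters if necessary, and treat the case $b=0$ directly. Otherwise
run Algorithm~\ref{alg:twins} with $q=\lceil\sqrt n/2\rceil$. By
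Lemma~\ref{lem:alg} it takes $O(n)$ time and returns the twins of
Corollary~\ref{cor:sqrt}.
\end{proof}

\section{An $\Omega(n/R)$ Lower Bound for Twins with $R$ Runs}\label{sec:lower}

The lower bound in Theorem~\ref{thm:tradeoff} comes from the alternating word.
In this word one twin can pull ahead of the other only slowly, and a long run
can be read only when one twin is far ahead.

\begin{lemma}\label{lem:lower}
Suppose that the word $0101\cdots$ of length $n$ has twins with deficit $d$ and
with $R\ge1$ runs. Then $n\le5Rd+6R^2$.
\end{lemma}

\begin{proof}
Let the twins be $A$ and $B$, and let them spell $z$. Put
$\alpha(t)=|A\cap[1,t]|$ and $\beta(t)=|B\cap[1,t]|$. In every interval of $w$,
the numbers of zeros and ones differ by at most $1$. Consequently:
\begin{quote}
$(*)$ If an interval has $e$ unused letters, and all its used letters are equal,
then it has at most $e+1$ used letters.
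\end{quote}

\medskip\noindent\textbf{The lag is small.}
Cut $w$ after every position at which $A$ or $B$ completes a run of $z$. There
are $2R$ cuts, and no letter after the last cut is used. Let $P$ be an interval
inside one of the pieces, and suppose that it has $e$ unused letters. All
letters of $A\cap P$ are equal, and so are all letters of $B\cap P$. We claim
that
\[
\bigl||A\cap P|-|B\cap P|\bigr|\le e+1.
\]
If the two sets are non-empty and carry different letters, this holds because
zeros and ones in $P$ are balanced up to $1$. Otherwise it follows from $(*)$.
Summing over the pieces of a prefix gives
\begin{equation}\label{eq:lag}
|\alpha(t)-\beta(t)|\le d+2R\qquad\text{for all }t.
\end{equation}

\medskip\noindent\textbf{Every run is short.}
Consider a run of $z$ occupying the indices $s+1,\dots,s+g$. Let $t_0\ge0$ be
the first time with $\min\{\alpha,\beta\}=s$, and let $t_1$ be the first time
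with $\max\{\alpha,\beta\}=s+g$. By \eqref{eq:lag},
\[
\max\{\alpha(t_0),\beta(t_0)\}\le s+d+2R.
\]
If $t_1\le t_0$, this gives $g\le d+2R$. Otherwise, every used letter in
$(t_0,t_1]$ belongs to this run of $z$. By $(*)$ there are at most $d+1$ such
letters. In both cases $g\le2d+2R+1$.

\medskip
Adding over the runs,
\[
n=d+2|z|\le d+2R(2d+2R+1)\le5Rd+6R^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The upper bound is Corollary~\ref{cor:upper}. For the lower bound, take twins in
the alternating word with at most $R$ runs and with deficit $d$. If they are
empty, then $d=n$. Otherwise Lemma~\ref{lem:lower} gives $n\le5Rd+6R^2$. Since
$6R^2\le3n/8$, we obtain $d\ge n/(8R)$.
\end{proof}

\begin{corollary}\label{cor:barrier}
The least value of (deficit) $+$ (number of runs) that can be guaranteed for
twins in every word of length $n$ is $\Theta(\sqrt n)$.
\end{corollary}

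\begin{proof}
The upper bound is Theorem~\ref{thm:param} with $q=\lceil\sqrt n/2\rceil$. For
non-empty twins in the alternating word, Lemma~\ref{lem:lower} gives
$n\le6(d+R)^2$. Empty twins have $d=n$.
\end{proof}

\section{More Copies and Infinite Words}\label{sec:ext}

\subsection{An Even Number of Copies}

Because our twins have few runs, they can be divided further at little cost.

\begin{theorem}\label{thm:tuplets}
Let $r\ge2$ be even. Every word of length $n$ contains $r$ pairwise disjoint
sets of positions that spell the same word and together cover all but at most
$6\sqrt{rn}+5r+1$ letters.
\end{theorem}

\begin{proof}
Write $r=2s$, and apply Theorem~\ref{thm:param} with
$q=\lceil\sqrt{rn}/2\rceil$. Divide each twin into $s$ sets, by giving each set
$\lfloor g/s\rfloor$ letters from every run of length $g$. All $r$ sets spell
the same word. The division discards at most $2(s-1)=r-2$ letters per run. The
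total number of unused letters is therefore at most
\[
(r-1)\left(\frac{3n}{2q}+5\right)+6q\ \le\ 6\sqrt{rn}+5r+1.\qedhere
\]
\end{proof}

\subsection{Infinite Words}

As in \cite{CHLSW}, we pass from finite to infinite words by concatenating
solutions for segments of growing length. In a pair of infinite twins, the
$i$-th letter of one twin is \emph{matched} to the $i$-th letter of the other.

\begin{theorem}\label{thm:infinite}
Every infinite binary word has a pair of infinite twins such that, for every
$n$, all but $O(n^{2/3})$ of the first $n$ letters are matched to one another.
\end{theorem}

\begin{proof}
Cut the word into consecutive segments of lengths $1^2,2^2,3^2,\dots$. By
Corollary~\ref{cor:sqrt}, the $j$-th segment has twins with deficit at most
$6j+11$. Concatenating them gives infinite twins in which matched letters lie in
the same segment. Suppose that the $n$-th letter lies in segment $t$, so that
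$t=O(n^{1/3})$. Among the first $n$ letters, the number not matched within this
prefix is at most
\[
\sum_{j<t}(6j+11)+t^2=O(n^{2/3}).\qedhere
\]
\end{proof}

\section*{Remaining Questions}

The exact order of $\delta(n)$ remains open. We now know that
$\Omega(\log n)\le\delta(n)\le O(\sqrt n)$, and we do not claim that the upper
bound is tight. By Corollary~\ref{cor:barrier}, an improvement in its order
would have to handle most runs of the twins without losing any letter. Our
method also gives no analogue of Theorem~\ref{thm:tuplets} for odd $r$.

\end{document}
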